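# Thistlethwaite's theorem for virtual links from one boundary equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chmutov and Voltz proved that the Kauffman bracket of any virtual link diagram is a specialization of the signed Bollobás–Riordan polynomial of a ribbon graph. We give a short, self-contained proof. The two splittings of a crossing differ by the mod 2 boundary of a square, so the topological part of the theorem is the linearity of the boundary operator. The algebraic part is the regrouping of one monomial.

## 1. Known results and what is new

Thistlethwaite [Th] expressed the Jones polynomial of an alternating link through the Tutte polynomial of a plane graph. Kauffman [Ka] treated all classical diagrams with a Tutte polynomial for signed graphs. The Bollobás–Riordan polynomial $R_G$ of a ribbon graph [BR] was then used by Chmutov and Pak [CP] for checkerboard colourable virtual diagrams, and by Dasbach, Futer, Kalfagianni, Lin and Stoltzfus [DFKLS] for classical diagrams. For an arbitrary oriented virtual diagram $L$, Chmutov and Voltz [CV, Theorem 4.1] proved

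$$
[L](A,B,d)=A^{n}B^{r}d^{\,k-1}\,R_G\!\left(\frac{Ad}{B},\frac{Bd}{A},\frac1d\right). \tag{1}
$$

Here $G$ is the signed ribbon graph of the Seifert state of $L$, and $n,r,k$ are its nullity, rank and number of components.

I know of three proofs of (1) in this generality.

- **Chmutov and Voltz [CV]** match states with spanning subgraphs and expand the exponents of $A$, $B$ and $d$. They identify the first two by counting three classes of crossings. They identify the third by tracing a state circle and a boundary circle simultaneously.
- **Chmutov [Ch]** extends (1) to the ribbon graph of any state. He introduces partial duality and uses it to show that the right side is independent of the state.
- **Bradford, Butler and Chmutov [BBC]** give the shortest earlier argument I know, within a more general theorem on arrow polynomials. They compare the bracket term by term with an edge-weighted dichromatic polynomial (their Theorem 4.2). Formula (1) follows on converting this to a doubly weighted Bollobás–Riordan polynomial and specializing the weights (their Remark 2.1 and §5.2). The identification of state circles with boundary circles and the conversion formula are stated there without derivation.

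**What is new** is the following reduction of the proof to two identities:

$$
\partial(V+F)=C_{N+F},\qquad\qquad x^iy^jz^\ell=(xyz^2)^i\,(yz)^{j-i}\,z^{\ell-i-j}.
$$

The first is an equation of mod 2 chains. It produces the state belonging to a subgraph and identifies their circles in the same step, with no curve tracing. The second is applied directly to the definition of $R_G$. Its first factor becomes $1$ under the substitution, and its other two exponents are, up to sign and additive constants, the number of $B$-splittings and the number of circles. No intermediate polynomial, edge weights, duality or deletion–contraction is needed, and no earlier result is used. The proof covers the ribbon graph of any state at no extra cost.

The theorem is not new, and the correspondence produced is that of [CV]. The square at a crossing is the band of [CV] and a flattened form of Turaev's saddle [Tu]. Symmetric differences of edge sets are used for partial duality in [Ch, BBC]. The combinations $xyz^2$, $yz$ and $z^{-1}$ occur in the dichromatic form of $R_G$ [Mo, BBC].

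## 2. Definitions and statement

**The bracket.** A virtual link diagram $L$ is a generic immersion of finitely many circles in the plane, in which each double point is either a classical crossing or a virtual crossing. The two branches at a virtual crossing are always regarded as disjoint.

Around each classical crossing draw a small square whose diagonals are the two strands, and let $E$ be the set of these squares. A *splitting* replaces the diagonals by a pair of opposite sides. One pair is the $A$-splitting and the other is the $B$-splitting. The over/under information decides which is which, and plays no other role.

A *state* is a choice of splitting in every square. We record it as the set $S\subseteq E$ of squares with the $B$-splitting. Its *curve* $C_S$ consists of the chosen sides together with the part of $L$ outside the squares. This is a disjoint union of circles, and $\delta(S)$ denotes their number. The Kauffman bracket is

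$$
[L](A,B,d)=\sum_{S\subseteq E}A^{|E|-|S|}B^{|S|}d^{\,\delta(S)-1}.
$$

**The ribbon graph.** Fix a state $N$. Glue an abstract disc to each circle of $C_N$, and let $V$ be the set of these discs. Each square meets the discs along its two sides in $C_N$. The discs and squares therefore form a surface with boundary, possibly non-orientable. This is the ribbon graph $G$ of the state $N$, with vertices $V$ and edges $E$. The edges in $N$ are *negative* and the others are *positive*.

If $L$ is oriented and $N$ is the *Seifert state*, in which all splittings respect the orientation, then $G$ is the graph $G_L$ of [CV]. Their planar bands are our squares. Their untwisting and pulling apart of the circles changes only the drawing of the surface.

**The polynomial.** A set $F\subseteq E$ determines a spanning subgraph, the surface formed by the discs in $V$ and the squares in $F$. Let $k(F)$ be its number of components and $\mathrm{bc}(F)$ its number of boundary circles. Put

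$$
r(F)=|V|-k(F),\qquad n(F)=|F|-r(F),\qquad s(F)=\tfrac12\bigl(|F\cap N|-|N\setminus F|\bigr),
$$

and write $k,r,n$ for $k(E),r(E),n(E)$. The signed Bollobás–Riordan polynomial is

$$
R_G(x,y,z)=\sum_{F\subseteq E}x^{\,r-r(F)+s(F)}\;y^{\,n(F)-s(F)}\;z^{\,k(F)-\mathrm{bc}(F)+n(F)}.
$$

The exponents of $x$ and $y$ may be half-integers. As usual, the substitution in (1) means $x^{1/2}=A^{1/2}B^{-1/2}d^{1/2}$ and $y^{1/2}=A^{-1/2}B^{1/2}d^{1/2}$. Equivalently, take $A,B,d>0$ and use positive roots.

**Theorem** ([CV] for the Seifert state, [Ch] in general). *Formula (1) holds for every virtual link diagram $L$ and the ribbon graph $G$ of every state $N$ of $L$.*

## 3. Proof

**The boundary.** Regard $G$ as a cell complex. Its 2-cells are the discs and squares. Its 1-cells are the sides of the squares and the arcs of $L$ outside them, a component without classical crossings counting as one loop. Use chains mod 2, so that a chain is a set of cells and $+$ is symmetric difference.

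By construction $\partial V=C_N$. Adding the four sides of a square to a state curve replaces one pair of opposite sides by the other, so it switches the splitting in that square. Hence, for every $F\subseteq E$,

$$
\partial(V+F)=C_N+\partial F=C_S,\qquad\text{where } S=N+F. \tag{2}
$$

Each 1-cell lies on at most one disc and at most one square. So $\partial(V+F)$ consists of the 1-cells lying on exactly one 2-cell of the spanning subgraph, and these form its boundary. Therefore $\mathrm{bc}(F)=\delta(S)$.

**The monomial.** Let $x^iy^jz^\ell$ be the term of $F$ in $R_G$. Since $r(F)+n(F)=|F|$ and $k(F)+r(F)=|V|=k+r$, we have

$$
\begin{aligned}
j-i&=|F|-|F\cap N|+|N\setminus F|-r=|S|-r,\\
\ell-i-j&=k(F)+r(F)-r-\mathrm{bc}(F)=k-\delta(S).
\end{aligned}
$$

Thus

$$
x^iy^jz^\ell=(xyz^2)^i\,(yz)^{|S|-r}\,z^{\,k-\delta(S)}. \tag{3}
$$

The substitution in (1) gives $(xyz^2)^i=1$, $yz=B/A$ and $z=1/d$. As $n+r=|E|$, the contribution of $F$ to the right side of (1) is

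$$
A^nB^rd^{\,k-1}\,(B/A)^{|S|-r}\,d^{\,\delta(S)-k}=A^{|E|-|S|}B^{|S|}d^{\,\delta(S)-1}.
$$

The translation $F\mapsto S=N+F$ permutes the subsets of $E$, so summing over $F$ gives $[L]$. $\blacksquare$

## 4. Two remarks

Neither remark is needed for the proof.

**A check.** By (3), a monomial $x^iy^jz^\ell$ corresponds to a state with $r+j-i$ splittings of type $B$ and $k+i+j-\ell$ circles. The running example of [CV] has $k=r=1$, $n=2$ and

$$
R_G=x+2+y+xyz^2+2yz+y^2z.
$$

Reading off its terms in order gives

$$
A^3d+2A^2B+AB^2d+A^2B+2AB^2+B^3d,
$$

which is the bracket computed there from the eight states.

**Partial duality follows too.** The same two identities give the duality relation that [Ch] uses to pass between states. Let $G$ be any signed ribbon graph, with vertices $V$, edges $E$ and negative edges $N$. Define $C_S=\partial(V+N+S)$, and let $\delta(S)$ be its number of circles. Then (2) holds by definition, and (3) follows as before. So when $x^{1/2}y^{1/2}z=1$,

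$$
(yz)^{r}z^{-k}R_G(x,y,z)=\sum_{S\subseteq E}(yz)^{|S|}z^{-\delta(S)}. \tag{4}
$$

By definition, the partial dual of $G$ with respect to $D\subseteq E$ has the same edges, new vertex discs $V'$ glued along $\partial(V+D)$, and negative edges $N'=N+D$. Hence $\partial(V'+N')=\partial(V+N)$, and every curve $C_S$ is unchanged. The left side of (4) is therefore invariant under partial duality.

## References

[BBC] R. Bradford, C. Butler, S. Chmutov, *Arrow ribbon graphs*, J. Knot Theory Ramifications 21 (2012); arXiv:1107.3237.

[BR] B. Bollobás, O. Riordan, *A polynomial of graphs on surfaces*, Math. Ann. 323 (2002), 81–96.

[Ch] S. Chmutov, *Generalized duality for graphs on surfaces and the signed Bollobás–Riordan polynomial*, J. Combin. Theory Ser. B 99 (2009), 617–638; arXiv:0711.3490.

[CP] S. Chmutov, I. Pak, *The Kauffman bracket of virtual links and the Bollobás–Riordan polynomial*, Mosc. Math. J. 7 (2007), 409–418.

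[CV] S. Chmutov, J. Voltz, *Thistlethwaite's theorem for virtual links*, J. Knot Theory Ramifications 17 (2008), 1189–1198; arXiv:0704.1310.

[DFKLS] O. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin, N. Stoltzfus, *The Jones polynomial and graphs on surfaces*, J. Combin. Theory Ser. B 98 (2008), 384–399.

[Ka] L. H. Kauffman, *A Tutte polynomial for signed graphs*, Discrete Appl. Math. 25 (1989), 105–127.

[Mo] I. Moffatt, *Knot invariants and the Bollobás–Riordan polynomial of embedded graphs*, European J. Combin. 29 (2008), 95–107.

[Th] M. B. Thistlethwaite, *A spanning tree expansion of the Jones polynomial*, Topology 26 (1987), 297–309.

[Tu] V. G. Turaev, *A simple proof of the Murasugi and Kauffman theorems on alternating links*, Enseign. Math. (2) 33 (1987), 203–225.
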